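\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}
\newcommand{\para}{\par\medskip\refstepcounter{theorem}%
  \noindent{\bf(\thetheorem)} }

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}

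\title{Flatness and base change for $F$-pure homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{Key words: $F$-pure,
strongly $F$-regular, Radu--Andr\'e homomorphism.
2020 \textit{Mathematics Subject Classification}.
Primary 13A35; Secondary 13B40, 14B07.}}

\begin{abstract}
We prove that every $F$-pure homomorphism of noetherian rings is flat,
and that the Dumitrescu homomorphisms are exactly the reduced ones.
Conversely, a flat $\QQ$-Gorenstein family over an excellent reduced base
is an $F$-pure homomorphism if its fibers are geometrically $F$-pure,
whatever the index. This gives base change theorems for $F$-purity and
strong $F$-regularity over singular bases. We show that purity of one
Radu--Andr\'e homomorphism does not imply purity of the others. Together,
these results answer the two questions on $F$-pure homomorphisms raised
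by Hashimoto. We also construct a non-noetherian domain with flat
Frobenius map and non-flat module of differentials, which answers a
question of Carvajal-Rojas and St\"abler.
\end{abstract}

\section{Introduction}

We fix a prime number $p$. All rings are commutative of characteristic
$p$, and $q$ stands for $p^e$.

The purpose of this paper is to compare the $F$-purity of a homomorphism
with that of its fibers. For a ring homomorphism $f:A\to B$ and $e>0$,
the Radu--Andr\'e homomorphism is
\[
\Phi_e(A,B):B^{(e)}\otimes_{A^{(e)}}A\to B,\qquad
b^{(e)}\otimes a\mapsto b^qf(a).
\]
For noetherian rings, it is flat if and only if $f$ is regular, by Radu
\cite{Radu} and Andr\'e \cite{Andre}. Hashimoto \cite{Has} called $f$
{\em $F$-pure} if every $\Phi_e(A,B)$ is a pure ring homomorphism, and
{\em Dumitrescu} if every $\Phi_e(A,B)$ is pure as an $A$-linear map.
His motivation was the base change problem. The $F$-purity of rings
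ascends along $F$-pure homomorphisms. By an example of Singh \cite{Singh},
it does not ascend along all flat homomorphisms with geometrically
$F$-pure fibers.

The definition does not mention flatness, and Hashimoto asked whether
$F$-pure homomorphisms, or even Dumitrescu homomorphisms, of noetherian
rings are flat \cite[Question~2.10]{Has}. He proved this when $A$ is
regular, and when the fibers of $f$ are finite, the latter extending a
result of K.-i.~Watanabe. We prove it in general.

\begin{trivlist}
\item[\bf Theorem~\ref{flat.thm}]
A homomorphism of noetherian rings is Dumitrescu if and only if it is flat
with geometrically reduced fibers. In particular, an $F$-pure homomorphism
of noetherian rings is flat.
\end{trivlist}

Under the assumption that $f$ is flat, this is a theorem of Dumitrescu
\cite{Dum}.

An $F$-pure homomorphism is therefore flat with geometrically $F$-pure
fibers. Our next theorem proves the converse for $\QQ$-Gorenstein families
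over a reduced base. The precise meaning of $\QQ$-Gorenstein is given in
(\ref{setting.par}). It includes that $f$ is flat and essentially of
finite type, and puts no restriction on the index.

\begin{trivlist}
\item[\bf Theorem~\ref{base-change.thm}]
Let $f:(A,\fm)\to(B,\fn)$ be a $\QQ$-Gorenstein local homomorphism whose
closed fiber is geometrically $F$-pure.
\begin{description}
\item[1] If the completion of $A$ is reduced, then $f$ is $F$-pure.
In particular, all fibers of $f$ are geometrically $F$-pure.
\item[2] If $A$ is $F$-pure, then $B$ is $F$-pure.
\item[3] If $A$ is excellent and strongly $F$-regular, and the closed fiber
is geometrically strongly $F$-regular, then $B$ is strongly $F$-regular.
\end{description}
\end{trivlist}

The closest earlier result is the theorem of Polstra and Simpson \cite{PS}
that $F$-purity deforms in $\QQ$-Gorenstein rings; see also \cite{PST}.
It corresponds to the case of a discrete valuation ring $A$, and we use
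their idea in Lemma~\ref{dvr.thm}. The analogous deformation theorem for
$F$-regularity is due to Aberbach, Katzman, and MacCrimmon \cite{AKM}.
Base change with Gorenstein fibers was treated by Aberbach \cite{Ab}, and
the passage from the closed fiber to the other fibers was studied by
Shimomoto and Zhang \cite{SZ}. When the index is prime to $p$, the methods
of Patakfalvi, Schwede, and Zhang \cite{PSZ} split $\Phi_e(A,B)$ for
suitable values of $e$. The new points in Theorem~\ref{base-change.thm}
are that the base may be singular while the index is divisible by $p$,
and that every $\Phi_e(A,B)$ is pure even if $A$ is not $F$-pure.

The second point is related to Hashimoto's other question
\cite[Question~2.6]{Has}, which asks whether $f$ is $F$-pure as soon as one
$\Phi_e(A,B)$ is pure. He showed that this is so if $A$ is $F$-pure.
In general the answer is negative.

\begin{trivlist}
\item[\bf Theorem~\ref{exponent.thm}]
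For each $n\geq1$ there is a flat algebra $B$ of finite type over
$A=\Fp[\varepsilon]/(\varepsilon^2)$, whose fiber is a strongly $F$-regular
toric surface, such that $\Phi_e(A,B)$ is pure if and only if $p^e>n$.
\end{trivlist}

These examples are $\QQ$-Gorenstein. So reducedness cannot be omitted from
Theorem~\ref{base-change.thm}, {\bf 1}, and Singh's example shows that the
$\QQ$-Gorenstein hypothesis cannot be omitted either. We do not obtain a
fiberwise criterion for homomorphisms that are not essentially of finite
type.

Finally we consider rings that are not noetherian. Carvajal-Rojas and
St\"abler \cite[Question~2.18]{CS} asked whether the flatness of the
Radu--Andr\'e homomorphism still forces $f$ to be regular in the
homological sense. This would imply that $\Omega_{B/A}$ is flat.
We give a counterexample with $A=\Fp$ (Theorem~\ref{monoid.thm}).

Section~2 contains the flatness theorem, and section~3 the base change
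theorem. The dependence on $e$ is discussed in section~4, and the
non-noetherian example is constructed in section~5.

\section{Flatness of Dumitrescu homomorphisms}

\para\label{notation.par}
Let $f:A\to B$ be a ring homomorphism. We write $B_e$ for
$B^{(e)}\otimes_{A^{(e)}}A$. This is the base change of $B$ along the
Frobenius map $F^e_A:A\to A$, and it is an $A$-algebra through the right
factor. We abbreviate $\Phi_e(A,B)$ to $\Phi_e$ when no confusion is
possible. The composite $A\to B_e\to B$ is $f$, and the composite
$B\to B_e\to B$ is $F^e_B$. The map $\Phi_e$ induces a homeomorphism of
spectra.

For an $A$-algebra $A'$, we have
\begin{equation}\label{bc.eq}
\Phi_e(A',B\otimes_AA')=\Phi_e(A,B)\otimes_AA'.
\end{equation}
For a multiplicatively closed subset $S$ of $B$, the map $\Phi_e(A,B_S)$
is the localization of $\Phi_e(A,B)$ at the image of $S$ in $B_e$.

If $A$ is noetherian and $f$ is essentially of finite type, then $B_e$ is
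noetherian and $B$ is a finite $B_e$-module. In this case a $B_e$-linear
map $B_e\to B$ is pure if and only if it splits.

\begin{theorem}\label{flat.thm}
Let $f:A\to B$ be a homomorphism of noetherian rings. Then the following
are equivalent.
\begin{description}
\item[1] $f$ is reduced, that is, flat with geometrically reduced fibers.
\item[2] $f$ is Dumitrescu.
\item[3] For some $e>0$, the map $\Phi_e(A,B)\otimes_AA/I$ is injective for
every ideal $I$ of $A$.
\end{description}
\end{theorem}

\proof {\bf 1$\Rightarrow$2} is Dumitrescu's theorem \cite[Theorem~3]{Dum};
see \cite[(2.7)]{Has}. {\bf 2$\Rightarrow$3} is clear.

Assume {\bf 3}. By (\ref{notation.par}), this condition is preserved by
base change to a quotient or a localization of $A$, and by localization of
$B$.

Let $C$ be the fiber of $f$ over a residue field $\kappa$ of $A$. Both maps
in $C\to C_e\to C$ are injective. So $C$ is reduced, and hence so is its
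subring $C_e\cong C\otimes_\kappa\kappa^{1/q}$. Thus $C$ is geometrically
reduced over $\kappa$.

To prove flatness, we may assume that $f:(A,\fm,k)\to(B,\fn)$ is local.
By the local criterion of flatness \cite[Theorem~22.3]{Mat}, it suffices to
show that $B/\fm^nB$ is flat over $A/\fm^n$ for all $n$. This is trivial
for $n=1$. By induction we may assume that $\fm^{n+1}=0$ for some $n\geq1$,
and that $B/JB$ is flat over $A/J$, where $J:=\fm^n$. By the same criterion,
it remains to show that
\[
N:=\Ker(J\otimes_k\bar B=J\otimes_AB\to B)
\]
is zero, where $\bar B:=B/\fm B$. Now $N$ is a submodule of a free module
over the reduced ring $\bar B$. So it vanishes if it vanishes at every
minimal prime of $B$. After localizing at such a prime, we may assume that
$\bar B$ is a field.

As $J^2=0$, the map $F^e_A$ factors through $A/J$. Hence $B_e$ is a base
change of the flat $A/J$-algebra $B/JB$, and is flat over $A$. It is
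faithfully flat, since it is nonzero and $A$ is artinian local. So for
every ideal $I$ of $A$, both maps in
\[
A/I\to B_e/IB_e\to B/IB
\]
are injective. That is, $IB\cap A=I$.

Let $a_1,\ldots,a_s$ be a $k$-basis of $J$, and suppose that
$\sum_ia_i\otimes\bar b_i$ is a nonzero element of $N$. We may assume that
$\bar b_1\neq0$, so that $b_1$ is a unit of $B$. Since $\sum_ia_ib_i=0$,
\[
a_1\in(a_2,\ldots,a_s)B\cap A=(a_2,\ldots,a_s)A=ka_2+\cdots+ka_s.
\]
This is absurd. Hence $N=0$.
\qed

\begin{corollary}\label{flat.cor}
Let $f:A\to B$ and $g:B\to C$ be homomorphisms of noetherian rings.
\begin{description}
\item[1] If $f$ is $F$-pure, then it is flat with geometrically $F$-pure
fibers.
\item[2] If $f$ and $g$ are Dumitrescu, then so is $gf$.
\item[3] If $f$ is Dumitrescu and $A$ is reduced, then $B$ is reduced.
\end{description}
\end{corollary}

\proof Part {\bf 1} follows from the theorem and
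\cite[Corollary~2.16]{Has}. Part {\bf 2} follows from the theorem and
\cite[Proposition~2.8, {\bf 1'}]{Has}. For {\bf 3}, flatness embeds $B$ in
the product of the fibers over the minimal primes of $A$, and these fibers
are reduced.
\qed

\begin{remark}
The injectivity of all $\Phi_e(A,B)$ does not imply flatness. Take
$A=\Fp[x,y]/(x,y)^2$ and $B=\Fp(s)[y]/(y^2)$, with $x\mapsto sy$. Then
$\Phi_e$ is injective, because $1,y,sy$ are linearly independent over
$\Fp(s^q)$. But $B$ is not flat over $A$, because $x\in yB$ and
$x\notin yA$.
\end{remark}

\section{$\QQ$-Gorenstein homomorphisms and base change}

\para\label{setting.par}
Let $A$ be a noetherian ring, and $f:A\to B$ a flat homomorphism
essentially of finite type. Assume that the fibers of $f$ satisfy $(S_2)$
and are Gorenstein in codimension one. Let $U\subset\Spec B$ be the set of
points at which the fiber is Gorenstein. It is open, and the relative
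dualizing sheaf $\omega_{U/A}$ is invertible and commutes with base change
\cite[sections~3.5 and~3.6]{Con}. We say that $f$ is
{\em $\QQ$-Gorenstein} if, in addition,
$\omega_{U/A}^{\otimes r}\cong\cO_U$ for some $r>0$.

These conditions are stable under localization of $B$ and under base change
to a noetherian $A$-algebra $A'$. We write $U_{A'}$ for the base change of
$U$, and $\Gamma(U_{A'},\cL)$ for the module of sections of the pullback of
a sheaf $\cL$ on $U$. By flatness, $B\otimes_AA'$ has depth at least two at
every point outside $U_{A'}$.

\para\label{duality.par}
Let $f$ be as in (\ref{setting.par}), and let $U_e\subset\Spec B_e$ be the
open subset corresponding to $U$. Set
\[
\cN_e:=\mathcal Hom_{\cO_{U_e}}(\cO_U,\cO_{U_e}).
\]
Duality for the finite morphism $U\to U_e$ gives
$\mathcal Hom_{\cO_{U_e}}(\cO_U,\omega_{U_e/A})\cong\omega_{U/A}$. The
pullback of $\omega_{U_e/A}$ to $U$ is $\omega_{U/A}^{\otimes q}$. Hence
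\[
\cN_e\cong\omega_{U/A}^{\otimes(1-q)}
\]
as $\cO_U$-modules. On each fiber, $\cO_U$ is a maximal Cohen--Macaulay
module over the Gorenstein scheme $U_e$. So the higher $\mathcal Ext$
sheaves vanish on the fibers, and the formation of $\cN_e$ commutes with
base change \cite[(1.9), (1.10)]{AK}. Compare \cite[section~2]{PSZ}.

Let $A'$ be a noetherian $A$-algebra, and $B':=B\otimes_AA'$. As $B'_e$ has
depth at least two outside $(U_e)_{A'}$, we obtain an isomorphism
\begin{equation}\label{hom.eq}
\Hom_{B'_e}(B',B'_e)\cong\Gamma(U_{A'},\cN_e),
\end{equation}
natural in $A'$.

For $c\in B$, we denote by $c\,\Phi_e$ the $B_e$-linear map $B_e\to B$
which sends $1$ to $c$.

\begin{lemma}\label{criterion.thm}
Let $f:(A,\fm,k)\to(B,\fn)$ be a local homomorphism as in
{\rm(\ref{setting.par})}, and let $e>0$ and $c\in B$. Assume that
$\Gamma(U_{A/\fm^n},\cN_e)\to\Gamma(U_k,\cN_e)$ is surjective for all
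$n\geq1$. If $c\,\Phi_e(k,B/\fm B)$ is pure, then so is $c\,\Phi_e(A,B)$.
\end{lemma}

\proof There is a $B_e$-linear map $B/\fm B\to B_e/\fm B_e$ which sends $c$
to $1$. By (\ref{hom.eq}), it lifts to a $B_e$-linear map
$\varphi_n:B/\fm^nB\to B_e/\fm^nB_e$. Since $B_e$ is local, $\varphi_n(c)$
is a unit. So $c\,\Phi_e$ splits modulo $\fm^n$ for every $n$.

The injective hull $E$ of the residue field of $B_e$ is a union of
submodules killed by powers of $\fm$. Hence $1_E\otimes c\,\Phi_e$ is
injective, and $c\,\Phi_e$ is pure by \cite[Lemma~3.5]{Has}.
\qed

\medskip
We first verify the surjectivity over a discrete valuation ring. The first
case in the following proof uses the idea of Polstra and Simpson \cite{PS}.

\begin{lemma}\label{dvr.thm}
Let $V=K[[t]]$ with $K$ a perfect field, and let $V\to B$ be a
$\QQ$-Gorenstein homomorphism such that $B/tB$ is $F$-pure. Let $\cL$ be an
invertible sheaf on $U$ which has finite order in $\Pic U$. Then
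$\Gamma(U,\cL)\to\Gamma(U_K,\cL)$ is surjective.
\end{lemma}

\proof Set $\bar B:=B/tB$, $M_i:=\Gamma(U,\cL^{\otimes i})$, and
$\bar M_i:=\Gamma(U_K,\cL^{\otimes i})$. The rings $B$ and $\bar B$ satisfy
$(S_2)$. If $N$ is a finite $B$-module extending $\cL^{\otimes-i}$, then
$M_i\cong\Hom_B(N,B)$. So $M_i$ is a finite $B$-module satisfying $(S_2)$,
and likewise for $\bar M_i$ over $\bar B$. There is an exact sequence
\[
0\to M_1/tM_1\to\bar M_1\to Q\to0,
\]
where $Q$ is supported outside $U$.

Suppose that $Q\neq0$, and localize $B$ at a minimal prime $P$ of the
support of $Q$. Then $t\in P$, the module $Q$ has finite length,
$\depth\bar B\geq2$, and $\depth B\geq3$. The local ring $B$ is catenary and
satisfies $(S_2)$, so it is equidimensional. Thus for every prime
$\fq\neq P$,
\[
\depth(M_i)_\fq+\dim B/\fq\geq\min(2,\height\fq)+\dim B/\fq\geq3.
\]
By Grothendieck's finiteness theorem \cite[9.5.2]{BS}, every $H^2_P(M_i)$
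has finite length.

Set $H:=H^2_P(M_1)$. As $M_1$ and $\bar M_1$ have depth at least two,
$Q\cong H^1_P(M_1/tM_1)$ embeds in $H$. So $H\neq0$. We also have an
injection
\begin{equation}\label{inj.eq}
H/tH\hookrightarrow H^2_P(M_1/tM_1)\cong H^2_P(\bar M_1).
\end{equation}
We derive a contradiction in two steps.

{\it Case 1: the order of $\cL$ is a power of $p$.}
Choose $e>0$ with $\cL^{\otimes q}\cong\cO_U$. Then $M_q\cong B$, so
$H^2_P(M_q)=0$. The $q$th power maps give a commutative square
\[
\begin{array}{ccc}
H&\longrightarrow&H^2_P(M_q)\\
\downarrow&&\downarrow\\
H^2_P(\bar M_1)&\longrightarrow&H^2_P(\bar M_q).
\end{array}
\]
The ring $\bar B$ is $F$-finite and $F$-pure, so its Frobenius map splits.
Tensoring a splitting with $\cL$ and taking sections over $U_K$, we see that
$\bar M_1\to F^e_*\bar M_q$ splits. So the bottom arrow is injective, and
the left arrow is zero. By (\ref{inj.eq}), $H=tH$. Hence $H=0$ by
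Nakayama's lemma, a contradiction. This proves the lemma for sheaves of
$p$-power order.

{\it Case 2: the order of $\cL$ is arbitrary.}
Let $\omega_{U/V}^{\otimes r}\cong\cO_U$, and choose $e>0$ so that the
prime-to-$p$ part of $r$ divides $q-1$. Then $\cN_e$ has $p$-power order.
Since $K$ is perfect, $\Phi_e(K,\bar B)$ is identified with the Frobenius
map, and it splits. By Case~1 and (\ref{hom.eq}), a splitting lifts to a
$B_e$-linear map $B\to B_e$. The lift sends $1$ to a unit. So
$\Phi_e(V,B)$ splits.

The $B$-module $B_e$ is free with basis $1\otimes t^i$ $(0\leq i<q)$.
Consequently the $B$-linear map $B\to F^e_*B$ given by
$b\mapsto t^{q-1}b^q$ splits. By iteration, so does
$b\mapsto t^{q^j-1}b^{q^j}$ for every $j\geq1$. Tensor with $\cL$, and take
sections over $U$ and then local cohomology. We find that the composite
\[
H\longrightarrow H^2_P(M_{q^j})\xrightarrow{\ t^{q^j-1}\ }H^2_P(M_{q^j})
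\]
is injective. But there are only finitely many modules $M_i$ up to
isomorphism, and each $H^2_P(M_i)$ has finite length. So the second arrow
is zero for large $j$. Hence $H=0$, a contradiction.
\qed

\medskip
The next lemma passes from discrete valuation rings to a reduced base.
It is an elementary substitute for Koll\'ar's theory of hulls
\cite[Chapter~9]{Kol}.

\begin{lemma}\label{valuative.thm}
Let $(A,\fm,k)$ be a noetherian local ring whose completion $\hat A$ is
reduced, and $d:C^0\to C^1$ a map of flat $A$-modules. Assume that
\[
\Ker(d\otimes_AK[[t]])\to\Ker(d\otimes_AK)
\]
is surjective for every algebraically closed field $K$ and every local
homomorphism $A\to K[[t]]$. Then
$\Ker(d\otimes_AA/\fm^n)\to\Ker(d\otimes_Ak)$ is surjective for all
$n\geq1$.
\end{lemma}

\proof Choose families $(x_i)$, $(y_j)$ in $C^0$ and $(z_l)$ in $C^1$ such
that, modulo $\fm$,
\begin{itemize}
\item the $x_i$ form a basis of $\Ker(d\otimes k)$;
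\item the $x_i$ and the $y_j$ form a basis of $C^0\otimes k$;
\item the $dy_j$ and the $z_l$ form a basis of $C^1\otimes k$.
\end{itemize}
By flatness, the last two statements also hold over $A/\fm^n$ for every
$n$. So modulo $\fm^n$ there are unique finite expressions
\[
dx_i=\sum_jb^{(n)}_{ij}\,dy_j+\sum_la^{(n)}_{il}z_l
\]
with coefficients in $\fm/\fm^n$. These are compatible as $n$ varies. In
particular, they define elements $a_{il}\in\hat A$.

Let $A\to A'$ be a local homomorphism to an artinian local ring with
residue field $k'$, and choose $n$ with $\fm^nA'=0$. Let
$G\subset C^0\otimes A'$ be the free direct summand with basis
$x'_i:=x_i-\sum_jb^{(n)}_{ij}y_j$. Then
\[
\Ker(d\otimes A')=\Bigl\{\sum_ic_ix'_i\in G\Bigm|
\sum_ic_ia_{il}=0\text{ for all }l\Bigr\},
\]
and $\Ker(d\otimes k')=G\otimes_{A'}k'$. The maximal ideal of $A'$ is
nilpotent. So $\Ker(d\otimes A')\to\Ker(d\otimes k')$ is surjective if and
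only if $\Ker(d\otimes A')=G$, that is, if and only if all $a_{il}$ vanish
in $A'$.

Apply this to the rings $A'=K[[t]]/(t^m)$. By assumption, each $a_{il}$ is
killed by every local homomorphism $\hat A\to K[[t]]$ with $K$ algebraically
closed. A noetherian local domain is a field or is dominated by a discrete
valuation ring. By Cohen's structure theorem, it therefore has an injective
local homomorphism to some such $K[[t]]$. Hence $a_{il}$ lies in every
minimal prime of $\hat A$, and $a_{il}=0$. Now take $A'=A/\fm^n$.
\qed

\begin{proposition}\label{lift.thm}
Let $f:(A,\fm,k)\to(B,\fn)$ be a $\QQ$-Gorenstein local homomorphism. Assume
that $\hat A$ is reduced and that $\bar B:=B/\fm B$ is geometrically
$F$-pure over $k$. Let $e>0$ and $c\in B$. If $c\,\Phi_e(k,\bar B)$ is pure,
then so is $c\,\Phi_e(A,B)$.
\end{proposition}

\proof Take a finite affine open covering of $U$, and let $d:C^0\to C^1$ be
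the first differential of the \v Cech complex of $\cN_e$. The modules $C^0$
and $C^1$ are flat over $A$, and
$\Ker(d\otimes A')=\Gamma(U_{A'},\cN_e)$ for every $A$-algebra $A'$.

Let $A\to V=K[[t]]$ be a local homomorphism with $K$ algebraically closed.
The homomorphism $k\to\bar B$ is $F$-pure by \cite[Lemma~2.15]{Has}. So
$\bar B\otimes_kK$ is an $F$-pure ring by
\cite[Proposition~2.4, {\bf 4} and {\bf 7}]{Has}. The homomorphism
$V\to B\otimes_AV$ is $\QQ$-Gorenstein, and $\cN_e$ has finite order. Thus
Lemma~\ref{dvr.thm} shows that the hypothesis of Lemma~\ref{valuative.thm}
is satisfied. The conclusion of that lemma is the hypothesis of
Lemma~\ref{criterion.thm}.
\qed

\para We call an algebra $C$ essentially of finite type over a field $k$
{\em geometrically strongly $F$-regular} if $C\otimes_kk^{1/p^\infty}$ is
strongly $F$-regular.

\begin{theorem}\label{base-change.thm}
Let $f:(A,\fm,k)\to(B,\fn)$ be a $\QQ$-Gorenstein local homomorphism whose
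closed fiber $\bar B$ is geometrically $F$-pure.
\begin{description}
\item[1] If $\hat A$ is reduced, then $f$ is $F$-pure. In particular, all
fibers of $f$ are geometrically $F$-pure.
\item[2] If $A$ is $F$-pure, then $B$ is $F$-pure.
\item[3] If $A$ is excellent and strongly $F$-regular, and $\bar B$ is
geometrically strongly $F$-regular, then $B$ is strongly $F$-regular.
\end{description}
\end{theorem}

\proof {\bf 1} Every $\Phi_e(k,\bar B)$ is pure by \cite[Lemma~2.15]{Has}.
Apply Proposition~\ref{lift.thm} with $c=1$, and then
Corollary~\ref{flat.cor}, {\bf 1}.

{\bf 2} The completion of an $F$-pure local ring is $F$-pure, and hence
reduced. So $f$ is $F$-pure by {\bf 1}, and $B$ is $F$-pure by
\cite[Proposition~2.4, {\bf 4}]{Has}.

{\bf 3} The ring $A$ is $F$-pure, so $\hat A$ is reduced. Since $\bar B$ is
geometrically reduced, the smooth locus of $f$ contains the minimal primes
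of $\fm B$. By prime avoidance, there is some $c\in B$ outside these primes
such that $A\to B[1/c]$ is regular. Then $B[1/c]$ is strongly $F$-regular
by \cite[Lemma~3.28]{Has}.

Set $k':=k^{1/p^\infty}$. The local ring $\bar B\otimes_kk'$ is $F$-finite
and strongly $F$-regular, and $c$ lies in none of its minimal primes. As
$k'$ is perfect, it follows that $c\,\Phi_e(k',\bar B\otimes_kk')$ is pure
for some $e>0$. By (\ref{bc.eq}) and faithful flatness,
$c\,\Phi_e(k,\bar B)$ is pure. So $c\,\Phi_e(A,B)$ is pure by
Proposition~\ref{lift.thm}.

The map $B\to B_e$ is pure, being a base change of $F^e_A$. Hence the
composite $B\to F^e_*B$, $b\mapsto cb^q$, is pure. As $B$ is excellent and
$B[1/c]$ is strongly $F$-regular, $B$ is strongly $F$-regular by
\cite[Corollary~3.36]{Has}.
\qed

\begin{corollary}
Let $A$ be an excellent reduced ring, and $f:A\to B$ a homomorphism such
that $A\to B_\fn$ is $\QQ$-Gorenstein for every maximal ideal $\fn$ of $B$.
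Then $f$ is $F$-pure if and only if its fibers are geometrically $F$-pure.
\end{corollary}

\proof The local rings of $A$ have reduced completions, and the $F$-purity
of $f$ is a local property \cite[Proposition~2.4, {\bf 9}]{Has}. So the
assertion follows from Theorem~\ref{base-change.thm} and
Corollary~\ref{flat.cor}.
\qed

\section{Dependence on the exponent}

\para\label{example.par}
Fix $n\geq1$, and set $A:=\Fp[\varepsilon]/(\varepsilon^2)$. Let $B$ be the
$A$-subalgebra of the polynomial ring $A[s,u]$ generated by
\[
s^iu\qquad\text{and}\qquad s^i(s^nu+\varepsilon)\qquad(0\leq i\leq n).
\]
For $d\geq0$ and $0\leq i\leq2nd$, set
\[
b_{i,d}:=
\begin{cases}
s^iu^d&(i\leq2nd-n),\\
s^iu^d+d\,\varepsilon s^{i-n}u^{d-1}&(i>2nd-n),
\end{cases}
\]
where $b_{0,0}$ is understood to be $1$.

\begin{lemma}\label{basis.thm}
The elements $b_{i,d}$ form an $A$-basis of $B$. In particular, $B$ is flat
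over $A$, and $B/\varepsilon B\cong\Fp[u,su,\ldots,s^{2n}u]$.
\end{lemma}

\proof A product of $d\geq1$ generators, $j$ of which are of the second
kind, has the form
\[
s^au^{d-j}(s^nu+\varepsilon)^j=s^iu^d+j\,\varepsilon s^{i-n}u^{d-1},
\]
where $0\leq a\leq nd$ and $i=a+nj$. If $i>2nd-n$, then $j=d$, and the
product is $b_{i,d}$. If $j=0$, the product is again $b_{i,d}$. In the
remaining case $0\leq i-n\leq2n(d-1)$, and the product is
$b_{i,d}+j\varepsilon b_{i-n,d-1}$.

Every pair $(i,d)$ with $d\geq1$ and $0\leq i\leq2nd$ occurs in this way.
By induction on $d$, the $b_{i,d}$ belong to $B$ and span it. They are
linearly independent over $A$, because their images in $\Fp[s,u]$ are
distinct monomials.
\qed

\medskip
The fiber of $A\to B$ is the homogeneous coordinate ring of the rational
normal curve of degree $2n$. It is a direct summand of a polynomial ring,
so it is geometrically strongly $F$-regular.

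\begin{theorem}\label{exponent.thm}
For the homomorphism $A\to B$ of {\rm(\ref{example.par})} and $e>0$, the map
$\Phi_e(A,B)$ is pure if and only if $p^e>n$.
\end{theorem}

\proof Since $\varepsilon^q=0$, we have
$B_e=(B/\varepsilon B)\otimes_{\Fp}A$. The map $\Phi_e$ identifies $B_e$
with the subring
\[
C:=\bigoplus_{d\geq0}\ \bigoplus_{0\leq i\leq2nd}A\,s^{qi}u^{qd}
\]
of $B$. By (\ref{notation.par}), we must decide whether there is a
$C$-linear map $\pi:B\to C$ with $\pi(1)=1$.

Assume that $q>n$. Let $\pi:A[s,u]\to A[s^q,u^q]$ be the $A$-linear map
which fixes the monomials in $s^q$ and $u^q$, and kills all other monomials.
It is $A[s^q,u^q]$-linear. For $0\leq i\leq2nd$, clearly
$\pi(s^iu^d)\in C$. If $d\geq1$ and $2nd-n<i\leq2nd$, then
\[
0<(i-n)-2n(d-1)\leq n<q.
\]
So $q$ does not divide both $i-n$ and $d-1$, and $\pi(s^{i-n}u^{d-1})=0$.
By Lemma~\ref{basis.thm}, $\pi(B)\subset C$, and $\Phi_e$ splits.

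Now assume that $q\leq n$, and suppose that such a map $\pi:B\to C$ exists.
The elements
\[
x:=s^{n-q}u,\qquad y:=s^nu,\qquad z:=s^q(s^nu+\varepsilon)
\]
belong to $B$. They satisfy $u^qy=(su)^qx$ and
$u^qz=(su)^q(y+\varepsilon)$, where $u^q$, $(su)^q$, and $\varepsilon$ lie
in $C$. Applying $\pi$ and cancelling $u^q$ in $A[s,u]$, we get
\[
\pi(y)=s^q\pi(x),\qquad\pi(z)=s^q(\pi(y)+\varepsilon).
\]
The substitution $u=0$ maps $C$ into $A$. By the first equation it maps
$\pi(y)$ into $A\cap s^qA=0$. By the second it then maps $\pi(z)$ to
$s^q\varepsilon$, which is not in $A$. This is a contradiction.
\qed

\begin{remark}
For $n\geq p$, the homomorphism $A\to B$ is not $F$-pure, although $\Phi_e$
is pure for all large $e$. Taking $n=p^{e_0}-1$, we see that the least
exponent for which $\Phi_e$ is pure can be any positive integer $e_0$.
By Theorem~\ref{flat.thm}, no such behavior occurs for Dumitrescu
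homomorphisms.

Moreover, $A\to B$ is $\QQ$-Gorenstein. Indeed, the fiber is normal with
finite divisor class group. The kernel of $\Pic U\to\Pic U_{\Fp}$ is a
quotient of $H^1(U_{\Fp},\cO)$, and so is killed by $p$. Hence $\Pic U$ is a
torsion group. Localizing $B$ at a prime where $\Phi_1$ is not pure, we see
that Theorem~\ref{base-change.thm}, {\bf 1} is false over a nonreduced base.
\end{remark}

\section{The non-noetherian case}

\para Theorem~\ref{flat.thm} fails for rings that are not noetherian. For
example, $\Phi_e$ is an isomorphism for every homomorphism of perfect rings,
flat or not. We now show that the Radu--Andr\'e theorem fails as well, even
when $A=\Fp$.

Recall that $A\to B$ is {\em homologically regular} if the Andr\'e--Quillen
homology $H_1(A,B,M)$ vanishes for every $B$-module $M$. This implies that
$\Omega_{B/A}$ is flat, since $H_1(A,B,M)$ surjects onto
$\Tor_1^B(\Omega_{B/A},M)$. For noetherian rings the condition is equivalent
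to the regularity of $A\to B$.

\para\label{monoid.par}
Let $\ell\neq p$ be a prime number, and $\Lambda:=\mathbb Z[1/\ell]$. Let
$v_1,v_2,v_3$ be the standard basis of $\RR^3$, and set
\[
w:=(v_1+v_2+v_3)/p,\qquad G:=\Lambda^3+\Lambda w.
\]
Note that $G\cap\RR v_i=\Lambda v_i$. Consider the open circular cone
\[
\sigma:=\Bigl\{(a_1,a_2,a_3)\in\RR^3\Bigm|
\sqrt{a_1^2+a_2^2+a_3^2}<a_1+a_2+a_3\Bigr\}.
\]
The three rays $\RR_{\geq0}v_i$ lie on its boundary. Let $\Sigma$ be the
union of $\sigma$ and these rays. By the strict triangle inequality, the sum
of two non-proportional elements of the closure of $\sigma$ lies in
$\sigma$. So $\Sigma$ is a convex cone, and each of the three rays is a face
of it.

Set $Q:=G\cap\Sigma$. Let $B:=\Fp[Q]$ be the monoid algebra, with basis
$\chi^u$ $(u\in Q)$. It is a domain.

\begin{theorem}\label{monoid.thm}
The Frobenius map of the domain $B$ of {\rm(\ref{monoid.par})} is flat, but
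$\Omega_{B/\Fp}$ is not a flat $B$-module. In particular,
$\Phi_e(\Fp,B)$ is flat for all $e>0$, and $\Fp\to B$ is not homologically
regular.
\end{theorem}

\proof We first show that $B$ is flat over $B^p=\Fp[pQ]$. As a
$B^p$-module, $B$ is the direct sum of the modules $\Fp[Q\cap\xi]$, where
$\xi$ runs through the cosets of $pG$ in $G$. We have $\Sigma\cap pG=pQ$.
So the summand for $\xi=pG$ is $B^p$.

Let $\xi\neq pG$. Then $\xi$ meets at most one of the three rays. Indeed,
suppose that $av_i-bv_j\in pG=p\Lambda^3+\Lambda(1,1,1)$ with $i\neq j$. The
remaining coordinate shows that $av_i-bv_j\in p\Lambda^3$, and then
$av_i\in pG$.

Let $u,u'\in Q\cap\xi$. We choose $c\in Q\cap\xi$ as follows, using that
$p\Lambda$ is dense in $\RR$. If $\xi$ meets the ray $\RR_{>0}v_i$, we take
$c$ on this ray and close to $0$. Otherwise we take $c$ in $\sigma$ and
close to $0$. Each of $u,u'$ lies either in the open set $\sigma$ or on the
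ray containing $c$. So if $c$ is close enough to $0$, both $u-c$ and $u'-c$
lie in $\Sigma\cap pG=pQ$. That is, $\chi^u,\chi^{u'}\in B^p\chi^c$. Thus
$\Fp[Q\cap\xi]$ is a directed union of free $B^p$-modules of rank one, and
is flat.

Now suppose that $\Omega:=\Omega_{B/\Fp}$ is flat. Set $x_i:=\chi^{v_i}$.
Since $x_1x_2x_3=(\chi^w)^p$, we have
\[
x_2x_3\,dx_1+x_1x_3\,dx_2+x_1x_2\,dx_3=0.
\]
By flatness, $dx_1\in I\Omega$, where $I:=(x_1x_2,x_1x_3):_Bx_2x_3$. The
ideal $I$ is spanned by those $\chi^u$ for which $u-v_1+v_2$ or $u-v_1+v_3$
lies in $Q$. If $u=av_1$, this condition forces $a\geq1$.

Let $R:=\Fp[T^a\mid a\in\Lambda,\ a\geq0]$, and let $\mathfrak r$ be its
ideal spanned by the $T^a$ with $a>0$. As $\RR_{\geq0}v_1$ is a face of
$\Sigma$, there is a ring homomorphism $\rho:B\to R$ which sends
$\chi^{av_1}$ to $T^a$ and kills all other $\chi^u$. By the last paragraph,
$\rho(I)\subset TR$.

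Define a derivation $\theta:R\to\mathfrak r$ by $\theta(T^a)=\bar aT^a$,
where $\bar a$ is the class of $a$ in $\Lambda/p\Lambda=\Fp$. The derivation
$\theta\rho$ induces a $B$-linear map $\Omega\to\mathfrak r$. This map sends
$dx_1$ to $T$, and sends $I\Omega$ into $T\mathfrak r$. Hence
$T\in T\mathfrak r$. This is impossible, since $R$ is a domain and
$1\notin\mathfrak r$.
\qed

\begin{thebibliography}{99}

\bibitem{Ab} I.~M.~Aberbach, Extension of weakly and strongly $F$-regular
rings by flat maps, {\em J. Algebra} {\bf 241} (2001), 799--807.

\bibitem{AKM} I.~M.~Aberbach, M.~Katzman, and B.~MacCrimmon, Weak
$F$-regularity deforms in $\QQ$-Gorenstein rings, {\em J. Algebra}
{\bf 204} (1998), 281--285.

\bibitem{AK} A.~B.~Altman and S.~L.~Kleiman, Compactifying the Picard
scheme, {\em Adv. Math.} {\bf 35} (1980), 50--112.

\bibitem{Andre} M.~Andr\'e, Homomorphismes r\'eguliers en
caract\'eristique $p$, {\em C. R. Acad. Sci. Paris S\'er. I Math.}
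{\bf 316} (1993), 643--646.

\bibitem{BS} M.~P.~Brodmann and R.~Y.~Sharp, {\em Local Cohomology},
second edition, Cambridge University Press, 2013.

\bibitem{CS} J.~Carvajal-Rojas and A.~St\"abler, On pristine morphisms,
arXiv:2512.06063.

\bibitem{Con} B.~Conrad, {\em Grothendieck Duality and Base Change},
Lecture Notes in Math. {\bf 1750}, Springer, 2000.

\bibitem{Dum} T.~Dumitrescu, Reducedness, formal smoothness and
approximation in characteristic $p$, {\em Comm. Algebra} {\bf 23} (1995),
1787--1795.

\bibitem{Has} M.~Hashimoto, $F$-pure homomorphisms, strong $F$-regularity,
and $F$-injectivity, {\em Comm. Algebra} {\bf 38} (2010), 4569--4596;
arXiv:0908.2703.

\bibitem{Kol} J.~Koll\'ar, {\em Families of Varieties of General Type},
Cambridge Tracts in Math. {\bf 231}, Cambridge University Press, 2023.

\bibitem{Mat} H.~Matsumura, {\em Commutative Ring Theory}, Cambridge
University Press, 1986.

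\bibitem{PSZ} Z.~Patakfalvi, K.~Schwede, and W.~Zhang, $F$-singularities in
families, {\em Algebr. Geom.} {\bf 5} (2018), 264--327.

\bibitem{PS} T.~Polstra and A.~Simpson, $F$-purity deforms in
$\QQ$-Gorenstein rings, {\em Int. Math. Res. Not.} (2023).

\bibitem{PST} T.~Polstra, A.~Simpson, and K.~Tucker, On $F$-pure inversion
of adjunction, preprint (2023).

\bibitem{Radu} N.~Radu, Une classe d'anneaux noeth\'eriens,
{\em Rev. Roumaine Math. Pures Appl.} {\bf 37} (1992), 79--82.

\bibitem{SZ} K.~Shimomoto and W.~Zhang, On the localization theorem for
$F$-pure rings, {\em J. Pure Appl. Algebra} {\bf 213} (2009), 1133--1139.

\bibitem{Singh} A.~K.~Singh, $F$-regularity does not deform,
{\em Amer. J. Math.} {\bf 121} (1999), 919--929.

\end{thebibliography}

\end{document}
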